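\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{The largest holes in plots of Gaussian periods}
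\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duke, Garcia, and Lutz showed that the Gaussian periods with $d$ terms fill out a fixed region as the modulus $q$ grows. We study the radius of the largest hole that remains. It has exact order $q^{-2/\phi(d)}$ when $d$ is even and $\phi(d)\geq 8$. When $d\geq 13$ is prime, we find its exact order for every modulus; it is $q^{-2/d+o(1)}$ for almost all primes $q$. For every $d\geq13$ we determine the optimal exponent valid for all moduli.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian periods are values of supercharacters on cyclic groups, in the sense of P.~Diaconis and I.M.~Isaacs \cite{DI}. W.~Duke, S.R.~Garcia, and B.~Lutz \cite{DGL} plotted these values and proved that, when the number of terms is fixed, the plots approach a limiting shape. This paper concerns the speed of that approach.

Fix $d\geq3$, and write $n=\phi(d)$ and $e(\theta)=\exp(2\pi i\theta)$. Call a pair of integers $(q,\omega)$ with $q\geq2$ \emph{admissible} if $q$ divides $\Phi_d(\omega)$, where $\Phi_d$ is the cyclotomic polynomial. For such a pair, put
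\begin{equation*}
 \sigma(y)=\sum_{k=0}^{d-1}e\left(\frac{\omega^ky}{q}\right),\qquad y\in\Z/q\Z .
\end{equation*}
If $q$ is a power of a prime $p\equiv1\pmod d$ and $\omega$ has order $d$ modulo $q$, then $(q,\omega)$ is admissible and $\sigma$ is the \emph{cyclic supercharacter} attached to $\langle\omega\rangle$. The values of $\sigma$ lie in the image $\cI_d$ of the torus $\T^n$ under the Laurent polynomial
\begin{equation}\label{eq-Laurent}
 \sum_{k=0}^{d-1}\prod_{j=0}^{n-1}z_j^{b_{k,j}},\qquad\text{where}\quad t^k\equiv\sum_{j=0}^{n-1}b_{k,j}t^j\pmod{\Phi_d(t)} .
\end{equation}
For even $d$ this image is an interval, and for prime $d$ it is the filled hypocycloid with $d$ cusps. The radius of the largest hole in the plot of $\sigma$ is
\begin{equation*}
 \rho=\max_{z\in\cI_d}\ \min_{y\in\Z/q\Z}|z-\sigma(y)| .
\end{equation*}

The main theorem of Duke, Garcia, and Lutz \cite[Thm.~6.3]{DGL} shows that $\rho\to0$ along the prime powers above. It has since been strengthened to an equidistribution theorem and extended to other sums and moduli \cite{Untrau,KU1,Platt} (see also \cite{GHL}). For prime $q$, E.~Kowalski and T.~Untrau \cite{KU2} obtained the rate $O(q^{-1/n})$ in the Wasserstein metric. Their norm estimate also gives $\rho\ll q^{-1/n}$, and we know of no better bound for $\rho$ in the literature. Here and below, implied constants may depend on $d$.

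For hypocycloids, the true size of $\rho$ depends on the arithmetic quantity
\begin{equation*}
 \lambda=\min\Big\{|a_0|+a_1^2+\cdots+a_{n-1}^2\ :\ 0\neq a\in\Z^n,\ \ \sum_{j=0}^{n-1}a_j\omega^j\equiv0\pmod q\Big\}.
\end{equation*}

\begin{thm}\label{TheoremHypo}
Let $d\geq13$ be prime. For every admissible pair,
\begin{equation*}
 \rho\asymp 1/\lambda .
\end{equation*}
In particular, $q^{-2/d}\ll\rho\ll q^{-1/(d-1)}$. The upper bound is attained whenever $q=\Phi_d(\omega)$, whereas $\rho\ll(q^{-1}\log^2q)^{2/d}$ for almost all primes $q\equiv1\pmod d$.
\end{thm}

This is part of Theorem \ref{TheoremMain}, which also treats composite $d$ and is summarized in Table \ref{TableRates}. It follows that, for every $d\geq13$, the supremum of the exponents $\gamma$ for which $\rho\ll q^{-\gamma}$ holds for all admissible pairs is $2/n$ if $d$ is even and $1/n$ if $d$ is odd.

\begin{table}[h]
\begin{equation*}
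\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
 d & \text{Moduli} & \text{Largest hole}\\
\hline\hline
 \text{even, } n\geq8 & \text{all} & \rho\asymp q^{-2/n}\\
 14,\ 18 & \text{all} & \rho=q^{-2/n+o(1)}\\
 \text{prime, } d\geq13 & \text{all} & \rho\asymp1/\lambda\\
 \text{odd} & \text{all} & q^{-2/(n+1)}\ll1/\lambda\ll\rho\\
 \text{odd} & q=\Phi_d(\omega) & \rho\asymp q^{-1/n}\\
 \text{odd} & \text{almost all primes} & \rho\leq q^{-2/(n+4)+o(1)}\\
\hline
\end{array}
\end{equation*}
\caption{The size of $\rho$. Here $n=\phi(d)$.}\label{TableRates}
\end{table}

Some cases remain open. We do not determine the order of $\rho$ for each individual modulus when $d$ is odd and composite or when $4\leq d\leq12$, and for $d=14,18$ we determine only the exponent. Also, the extremal moduli $\Phi_d(\omega)$ need not be prime powers, although Bunyakovsky's conjecture predicts that infinitely many of them are prime.

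\section{Lattices}\label{SectionLattices}

We first restate the problem as one about the values of a smooth function on a lattice. Let $\zeta=e(1/d)$ and $\cO=\Z[\zeta]$. Regard $V=\operatorname{Hom}(\cO,\R)$ as a Euclidean subspace of $\R^d$ by means of the coordinates $x_k=x(\zeta^k)$. Under the substitution $z_j=e(x_j)$, the polynomial \eqref{eq-Laurent} becomes
\begin{equation*}
 g(x)=\sum_{k=0}^{d-1}e(x_k),\qquad x\in V .
\end{equation*}
This function is periodic under $\Lambda_0=V\cap\Z^d$, and it equals $d$ only on $\Lambda_0$.

Let $d_0$ be the product of the primes dividing $d$. The ring $\cO$ has basis $\zeta^i$, $0\leq i<d/d_0$, over $\Z[e(1/d_0)]=\bigotimes_{p\mid d}\Z[e(1/p)]$. After the coordinates are rearranged, it follows that
\begin{equation}\label{eq-Tensor}
 V=\Big(\bigotimes_{p\mid d}V_p\Big)^{\oplus d/d_0},\qquad V_p=\Big\{x\in\R^p:\sum x_k=0\Big\}.
\end{equation}

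The ideal $\fq=(q,\zeta-\omega)$ has quotient $\Z/q\Z$. Put $\Lambda=\{x\in V:x(\fq)\subseteq\Z\}$. Then $\Lambda/\Lambda_0$ is the character group of $\cO/\fq$, so \emph{the image of $\sigma$ is $g(\Lambda)$}. Both $g$ and $\Lambda$ are invariant under cyclic shifts of the coordinates. The inner product identifies $\cO$ with a lattice in $V$ and $\fq$ with the dual lattice $\Lambda^*$. Let $\bc$ be the unit vector in the direction of $1\in\cO$, so that $\bc^\perp=\{x\in V:x_0=0\}$, and let $\xi_\perp$ denote the projection of $\xi$ onto $\bc^\perp$.

We use four standard facts from the geometry of numbers \cite{Cassels}; the last inequality in (G4) is \cite[Lem.~5.6]{EMM}. Here $\Gamma$ is a lattice, $P$ is a symmetric convex body with polar $P^\circ$, and $\B$ is the unit ball. The constants depend only on the dimension.
\begin{enumerate}
\item[(G1)] A union of $J$ translates of $P$ contains $\ll J|P\cap\Gamma|$ points of $\Gamma$.
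\item[(G2)] If $\Gamma^*\cap KP^\circ=\{0\}$, then $\Gamma$ has a fundamental domain inside $O(1/K)P$.
\item[(G3)] If $P\cap\Gamma$ spans the space, then $|P\cap\Gamma|\ll\vol P/\covol\Gamma$.
\item[(G4)] For a subspace $S$ spanned by vectors of $\Gamma$, let $\nu_S=1/\covol(\Gamma\cap S)$, with $\nu_{\{0\}}=1$. Then $|\B\cap\Gamma|\asymp\max_S\nu_S$ and $\nu_S\nu_{S'}\leq\nu_{S\cap S'}\nu_{S+S'}$.
\end{enumerate}

\begin{lem}\label{LemmaLattice}
Let $h=q^{-1/n}$. Nonzero vectors of $\Lambda^*$ have length $\gg1/h$, nonzero vectors of $\Lambda$ have length $\gg h$, and every point of $V$ is within $O(h)$ of $\Lambda$. Moreover,
\begin{equation}\label{eq-Lambda}
 \lambda\asymp\min_{0\neq\xi\in\Lambda^*}\big(|\xi|+|\xi_\perp|^2\big)\qquad\text{and}\qquad q^{1/n}\ll\lambda\ll q^{2/(n+1)} .
\end{equation}
\end{lem}

\begin{proof}
As in \cite{KU2}, the norm of a nonzero $\xi\in\fq$ is a nonzero multiple of $q$ of size $O(|\xi|^n)$. Since $\covol\Lambda^*\asymp q$, all successive minima of $\Lambda^*$ are therefore $\asymp1/h$, and those of $\Lambda$ are $\asymp h$. If $\xi=\sum_{j<n}a_j\zeta^j$, then $|\xi|\asymp|a|$ and $|\xi_\perp|^2\asymp a_1^2+\cdots+a_{n-1}^2$. This gives the first relation in \eqref{eq-Lambda} and the lower bound for $\lambda$. The upper bound follows from Minkowski's theorem.
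\end{proof}

\section{Quadratic inequalities}\label{SectionQuadratic}

To prove upper bounds for $\rho$, we replace $g$ locally by its quadratic Taylor polynomial and appeal to the following result. In this section, constants depend only on the dimensions, on the constants implied in the hypotheses, and on a small exponent $\eta>0$ when one appears.

\begin{prop}\label{PropQuadratic}
Let $T$ be a subspace of a Euclidean space, and let $P$ be a symmetric convex body with $T\cap r\B\subseteq P\subseteq r\B$. For $1\leq i\leq m$, let
\begin{equation*}
 G_i(u)=\langle l_i,u\rangle+\tfrac12\langle H_iu,u\rangle
\end{equation*}
with $H_i$ symmetric, and let $0<\eps\leq\Delta_i\leq r^2$. Suppose that
\begin{enumerate}
\item[(i)] $|H_iu|\ll\Delta_i/r$ for $u\in P$;
\item[(ii)] the image of $P$ under $u\mapsto(\langle l_i,u\rangle/\Delta_i)_{i\leq m}$ has inradius and circumradius $\asymp1$;
\item[(iii)] for each $a\in\R^m$, the form $H(a)=r^2\sum a_iH_i/\Delta_i$, restricted to $T$, has at least $\kappa$ eigenvalues of absolute value $\gg|a|$.
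\end{enumerate}
If $\kappa>4m$, there is a constant $K$ with the following property. Whenever a lattice $\Gamma$ satisfies
\begin{equation}\label{eq-Dual}
 \Gamma^*\cap K\big(P^\circ+\eps^{-1/2}\B\big)=\{0\},
\end{equation}
every translate of $\Gamma$ contains a point $u\in P$ with $|G_i(u)|\leq\eps$ for all $i$. If $\kappa=4m$, the same holds with $K\ll_\eta(r^2/\eps)^\eta$.
\end{prop}

The method is not new. It combines the multiplicative inequality of Bentkus and G\"otze \cite{BG}, used for systems by M\"uller \cite{Muller}, with the height functions of Eskin, Margulis, and Mozes \cite{EMM}. These height functions were applied to theta sums of one form in five or more variables in \cite{BGHM}, and to smooth systems of $m$ forms in $4m+1$ or more variables by Kim and Yeon \cite{KY}. We need uniformity in $\Gamma$ and in the possibly very thin body $P$, so we give a full proof.

We begin with a mean value estimate. Let $k=\dim T$, let $\pi$ be the projection onto $T$, and put $D_R=R\pi+(1-\pi)$ for $R\geq1$. Let $\Omega\subset\R^m$ be a symmetric convex set of diameter $O(1)$. Let $M_a$ be a symmetric operator depending linearly on $a\in\R^m$, such that $\|M_a\|\ll1$ on $\Omega$, $\|M_a\pi\|\ll|a|$, and $\pi M_a\pi$ has at least $\kappa$ eigenvalues of absolute value $\gg|a|$. Define
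\begin{align*}
 N_{R,a}(b,\xi)&=|D_R^{-1}b|^2+|D_R(\xi-M_ab)|^2,\\
 p_R(a)&=R^{-k}\covol(\Gamma)\,\big|\{(b,\xi)\in\Gamma\times\Gamma^*:N_{R,a}(b,\xi)\leq1\}\big| .
\end{align*}

\begin{lem}\label{LemmaMean}
Suppose that $\Gamma^*\cap K\B=\{0\}$, where $K$ is sufficiently large. There is a constant $c>0$ such that, for $R,J\geq1$,
\begin{equation*}
 R^{2m}\int_{a\in\Omega,\ |a|\geq J/R^2}p_R(a)^{1/2}\,da\ll
 \begin{cases}J^{-c}+K^{-c}&\text{if }\kappa>4m,\\ J^{-1}+R^\eta K^{-1}&\text{if }\kappa=4m.\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
\emph{Step 1: pointwise bounds.}
For $a,a'\in\Omega$ we have $\|D_RM_{a-a'}D_R\|\ll1+R^2|a-a'|$. Hence
\begin{equation}\label{eq-Local}
 N_{R,a}\asymp N_{R,a'}\quad\text{and}\quad p_R(a)\asymp p_R(a')\qquad\text{if }|a-a'|\ll R^{-2}.
\end{equation}
For $R'\geq R$, the ellipsoid $N_{R',a}\leq1$ is covered by $O((R'/R)^k)$ translates of the ellipsoid $N_{R,a}\leq1$. Also, $\Gamma$ has a fundamental domain $\mathcal F\subseteq O(1/K)\B$. Therefore
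\begin{equation}\label{eq-Monotone}
 p_{R'}(a)\ll p_R(a)\ll p_1(a)\ll1 .
\end{equation}
Next we claim that
\begin{equation}\label{eq-Single}
 p_R(a)\ll\Big(\frac1{R^2|a|}+\frac{|a|}{K^2}\Big)^\kappa\qquad(0\neq a\in2\Omega).
\end{equation}
By \eqref{eq-Monotone}, we may assume that $R|a|$ is at most a small multiple of $K$. Every pair counted by $p_R(a)$ then has $|\xi|\leq K$, so $\xi=0$. The disjoint sets $b+\mathcal F$ lie in the region $|D_R^{-1}w|\ll1$, $|\pi M_aw|\ll1/R$, whose volume is $O(R^{k-\kappa}(R|a|)^{-\kappa})$. This proves \eqref{eq-Single}.

We also have
\begin{equation}\label{eq-Product}
 p_R(a)p_R(a')\ll p_R(a-a').
\end{equation}
Indeed, as $(b,\xi)$ and $(b',\xi')$ range over the pairs counted on the left, the sum $b+b'$ takes $O(R^k/\covol\Gamma)$ values. Fix the most popular value, and subtract one of its representations from all the others. This produces $\gg p_R(a)p_R(a')R^k/\covol\Gamma$ triples $(b,\xi,\xi')$ with $N_{R,a}(b,\xi)\ll1$ and $N_{R,a'}(b,\xi')\ll1$. Each $b$ occurs $O(1)$ times and $N_{R,a-a'}(b,\xi-\xi')\ll1$, so (G1) gives \eqref{eq-Product}.

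\smallskip
\emph{Step 2: a single subspace.}
Fix an integer $L\geq2$. The constants in this step do not depend on $L$. For each $R=L^j$ with $j\geq1$, consider the cubes of the grid $R^{-2}\Z^m$ that meet $\Omega$, and mark a point of $\Omega$ in each. Fix such a cube, with marked point $a_0$, and let $\cA(a_0)$ consist of the marked points of its subcubes of side $(LR)^{-2}$. Write $\nu_S(R,a)$ for the quantity in (G4) attached to the lattice $\Gamma\times\Gamma^*$ and the form $N_{R,a}$. Put
\begin{equation*}
 \psi(a)=\frac{\nu_S(LR,a)}{L^k\nu_S(R,a_0)} .
\end{equation*}
We claim that
\begin{equation}\label{eq-Pair}
 \psi(a)\psi(a')\ll\big(1+(LR)^2|a-a'|\big)^{-\kappa}\qquad(a,a'\in\cA(a_0)).
\end{equation}

Use the coordinates $X=D_R^{-1}b$ and $Y=D_R(\xi-M_{(a+a')/2}b)$. Then $N_{R,a_0}\asymp|X|^2+|Y|^2$, and the forms $N_{LR,a}$ and $N_{LR,a'}$ are
\begin{equation*}
 |D_L^{-1}X|^2+|D_L(Y\mp MX)|^2,\qquad M=\tfrac12D_RM_{a-a'}D_R .
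\end{equation*}
Since $\|D_L(M-\pi M\pi)D_L\|\ll1+LR|a-a'|\ll1$, replacing $M$ by $\pi M\pi$ changes these forms by bounded factors. Diagonalize $\pi M\pi$ on $T$, with eigenvalues $\mu_i\ll1$. Apart from a common summand, the two forms become sums of the binary forms $L^{-2}X_i^2+L^2(Y_i\mp\mu_iX_i)^2$.

The geometric mean of two positive forms $\sum A_it_i^2$ and $\sum B_it_i^2$, written in a common diagonalizing basis, is $\sum\sqrt{A_iB_i}\,t_i^2$. By the Cauchy--Schwarz inequality in Pl\"ucker coordinates, the product of the two values of $\nu_S$ is at most the square of its value for the mean. The mean of two binary forms of determinant $1$ is their sum, rescaled to have determinant $1$. In our case it is
\begin{equation*}
 \ell_i^{-2}X_i^2+\ell_i^2Y_i^2,\qquad\ell_i=(L^{-4}+\mu_i^2)^{-1/4}\gg1 .
\end{equation*}
Thus $\nu_S(LR,a)\nu_S(LR,a')\ll\nu_S(R,a_0)^2\prod\ell_i^2$. Every $\ell_i$ is at most $L$, and at least $\kappa$ of them satisfy $\ell_i^2\ll(R^2|a-a'|)^{-1}$. This proves \eqref{eq-Pair}.

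Put $\beta=2m/\kappa$. Let $\psi_*\ll1$ be the maximum of $\psi$, attained at $a_*$, and let $W=\psi_*^{-2/\kappa}$. Use $\psi(a)\leq\psi_*$ when $(LR)^2|a-a_*|\leq W$, and \eqref{eq-Pair} with $a'=a_*$ otherwise. We obtain
\begin{equation}\label{eq-OneSpace}
 \sum_{a\in\cA(a_0)}\psi(a)^\beta\ll\psi_*^\beta W^m+\psi_*^{-\beta}W^{-m}\ll1 .
\end{equation}

\smallskip
\emph{Step 3: iteration.}
Let $\tilde\nu_S=L^{\kappa(\dim S)^2}\nu_S$ and $\tilde\nu=\max_S\tilde\nu_S$. If neither of $S,S'$ contains the other, then (G4) gives $\tilde\nu_S\tilde\nu_{S'}\leq L^{-2\kappa}\tilde\nu^2$. Hence the subspaces with $\tilde\nu_S>L^{-\kappa}\tilde\nu$ at $(R,a_0)$ form a chain, and there are $O(1)$ of them. We apply \eqref{eq-OneSpace} to these. All other subspaces satisfy $\tilde\nu_S(LR,a)\ll L^{k-\kappa}\tilde\nu(R,a_0)$. Since $|\cA(a_0)|\leq L^{2m}=L^{\kappa\beta}$, we get
\begin{equation*}
 \sum_{a\in\cA(a_0)}\big(L^{-k}\tilde\nu(LR,a)\big)^\beta\leq C\,\tilde\nu(R,a_0)^\beta
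\end{equation*}
with $C$ independent of $L$. Choose $L$ so that $C\leq L^\eta$, and iterate. We have $p_R\asymp_LR^{-k}\covol(\Gamma)\tilde\nu$, and rounding a scale up to a power of $L$ costs a factor $O_L(1)$. Using \eqref{eq-Local}, we conclude that
\begin{equation}\label{eq-Iterate}
 \sum_{a\in\cA}p_R(a)^\beta\ll(R/R_0)^\eta\,p_{R_0}(a_0)^\beta
\end{equation}
whenever $1\leq R_0\leq R$ and $\cA\subset\Omega$ is an $R^{-2}$-separated set within $O(R_0^{-2})$ of a point $a_0\in\Omega$. By \eqref{eq-Local}, the same bound holds for $R^{2m}\int p_R^\beta$ over the part of $\Omega$ within $O(R_0^{-2})$ of $a_0$.

\smallskip
\emph{Step 4: conclusion.}
For $0<t\leq1$, let $\Omega_t=\{a\in\Omega:p_R(a)\geq t\}$ and $R_1=Ct^{-1/\kappa}$, with $C$ large. By \eqref{eq-Single} and \eqref{eq-Product}, two points of $\Omega_t$ at distance at most $R_1^{-2}$ are at distance at most $(R/R_1)^{-2}$. Let $\cA$ be a maximal $R_1^{-2}$-separated subset of $\Omega_t$. If $R\geq R_1^2$, then \eqref{eq-Iterate}, \eqref{eq-Monotone}, and \eqref{eq-Iterate} again give
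\begin{equation*}
 R^{2m}\int_{\Omega_t}p_R^\beta\ll R_1^\eta\sum_{a\in\cA}p_{R/R_1}(a)^\beta\ll R_1^\eta\sum_{a\in\cA}p_{R_1}(a)^\beta\ll R_1^{2\eta}.
\end{equation*}
If $R<R_1^2$, the final bound follows from \eqref{eq-Iterate} with $R_0=1$. Thus $R^{2m}\vol\Omega_t\ll t^{-\beta-\eta}$. On the domain of integration in the lemma, $p_R\ll(J^{-1}+K^{-2})^\kappa$. If $\kappa>4m$, then $\beta<1/2$, and summing over dyadic $t$ proves the first estimate.

Now let $\kappa=4m$, so that $\beta=1/2$. By \eqref{eq-Single}, the range $|a|\leq K/R$ contributes $O(J^{-m})$. For a dyadic range $|a|\asymp A\geq K/R$, put $R_0=K/A$. This range is covered by $O((K^2/A)^m)$ balls of radius $R_0^{-2}$, and on it $p_{R_0}^{1/2}\ll(A/K^2)^{2m}$. By \eqref{eq-Iterate}, it contributes $O(R^\eta(A/K^2)^m)$. Summing over $A\ll1$ proves the second estimate.
\end{proof}

\begin{proof}[Pf.~of Prop.~\ref{PropQuadratic}]
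Let $F=(G_i/\Delta_i)_{i\leq m}$. In coordinates in which the John ellipsoid of $P$ is the unit ball, $F$ has bounded coefficients and is uniformly a submersion on a small ball about $0$, by (i) and (ii). In these coordinates, fix a smooth bump function $w\geq0$ supported on that ball, with $w(0)>0$. Normalize it so that $\int w(u)\,du=1$. The image of the measure $w\,du$ under $F$ has a density $f$ with bounded support, bounded derivatives, and $f(0)\gg1$. Given a translate $\Gamma'$ of $\Gamma$, put
\begin{equation*}
 \theta(\tau)=\covol(\Gamma)\sum_{u\in\Gamma'}w(u)e(\tau\cdot F(u)),\qquad I(\tau)=\int w(u)e(\tau\cdot F(u))\,du .
\end{equation*}
Then $I(\tau)\ll(1+|\tau|)^{-m-1}$. By (G2), we also have $\theta(\tau)-I(\tau)\ll(1+|\tau|)/K$.

Fix a real Schwartz function $\chi$ on $\R^m$ such that $\int\chi=1$, $\chi\leq0$ outside the unit ball, $\widehat\chi$ has compact support, and $\int|v||\chi(v)|\,dv$ is sufficiently small. One may take a normalized dilate of $(C-|v|^2)\chi_0(v)^2$, where $\chi_0$ is real and $\widehat\chi_0$ has compact support. Write $\eps\tau/\Delta=(\eps\tau_i/\Delta_i)_{i\leq m}$. The integral
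\begin{equation}\label{eq-Count}
 \int\widehat\chi(\eps\tau/\Delta)\,\theta(\tau)\,d\tau
\end{equation}
is a positive multiple of $\sum_{u\in\Gamma'}w(u)\chi(G(u)/\eps)$, so it suffices to prove that it is positive. With $I$ in place of $\theta$, it equals $\int\chi(v)f(\eps v/\Delta)\,dv\geq f(0)/2$.

Let $\Psi$ be the positive symmetric operator that equals $\eps^{1/2}$ on $T$ and maps the unit ball of $T^\perp$ onto the John ellipsoid of $P\cap T^\perp\cap\eps^{1/2}\B$. Put $R=r\eps^{-1/2}$. Since $T\cap r\B\subseteq P$, we have
\begin{equation*}
 \|\Psi\|\leq\eps^{1/2},\qquad P\cap\eps^{1/2}\B\subseteq O(1)\Psi\B,\qquad\Psi D_R\B\subseteq2P .
\end{equation*}
By \eqref{eq-Dual}, nonzero vectors of the dual of $\Psi^{-1}\Gamma$ have length $\gg K$. Set $\tau=R^2a$. The integrand in \eqref{eq-Count} is supported in a box $\Omega=\{|a_i|\leq C\Delta_i/r^2\}$. Condition (i) implies that $\|H(a)\pi\|\ll|a|$. To handle the block on $T^\perp$, we take
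\begin{equation*}
 M_a=\eps^{-1}\Psi H(a)\Psi
\end{equation*}
and note that $\|M_a\|\ll1$ on $\Omega$ as soon as $\|H_i\|\ll1$.

We may arrange that $\|H_i\|\ll1$ at the outset, by changing the inner product on $T^\perp$; we explain this only to the extent needed here. In each of our applications the operators $H_i$ are Hessians of a fixed trigonometric polynomial and are already bounded. Accordingly, \emph{we include the bound $\|H_i\|\ll1$ as part of hypothesis} (i), and no change of inner product is made. Lemma \ref{LemmaMean} then applies to $\Psi^{-1}\Gamma$, $M_a$, and $\Omega$.

The Hessian of $\tau\cdot F$ is $\eps^{-1}H(a)$. Expand $|\theta(\tau)|^2$ as a sum over pairs $u+b$, $u$, and apply Poisson summation in $u$. The Fourier transform of $w(u+b)w(u)$ decays rapidly outside $P^\circ$, so (G1) gives
\begin{equation*}
 |\theta(\tau)|^2\ll\frac{\covol\Gamma}{\vol P}\,\big|\{(b,\xi)\in\Gamma\times\Gamma^*:b\in P,\ \xi-\eps^{-1}H(a)b\in P^\circ\}\big|\ll p_R(a).
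\end{equation*}
For the last step, cover $P$ by translates of $\Psi D_R\B$ and use $P^\circ\subseteq2(\Psi D_R\B)^\circ$. Split \eqref{eq-Count} at $|\tau|=J$. If $\kappa>4m$, replacing $\theta$ by $I$ causes an error $O(J^{m+1}/K+J^{-1}+J^{-c}+K^{-c})$. This is less than $f(0)/2$ once $J$ and then $K$ are large. If $\kappa=4m$, use the second estimate of Lemma \ref{LemmaMean} instead.
\end{proof}

\section{Real supercharacters}\label{SectionReal}

Throughout this section $d$ is even, so that $g(x)=\sum\cos2\pi x_k$. We need a nondegenerate point on every level set of $g$, and we begin with the two extreme levels.

\begin{lem}\label{LemmaEnds}
If $d$ is a power of $2$, then $\cI_d=[-d,d]$. Otherwise $\cI_d=[-d\cos(\pi/p),d]$, where $p$ is the least odd prime factor of $d$. Each endpoint is attained at a point where the Hessian of $g$ is a nonzero scalar.
\end{lem}

\begin{proof}
The maximum is attained at $0$. If $d$ is a power of $2$, the minimum is attained at a point with all $x_k=\pm1/2$. Otherwise, \eqref{eq-Tensor} splits the coordinates into groups of $p$, each with sum zero. Each group contributes a point of the hypocycloid $\cI_p$, whose real part is at least $-p\cos(\pi/p)$.

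For each prime $\ell\mid d$, the space $V_\ell$ contains an integer vector with all entries $\equiv\pm1\pmod p$. For $\ell=2$, take $(1,-1)$. For $\ell\geq p$, take $p-1$ entries $1$, one entry $1-p$, and $(\ell-p)/2$ pairs $1,-1$. In each summand of \eqref{eq-Tensor}, place the tensor product of these vectors multiplied by $(p-1)/(2p)$. At the resulting point, $\cos2\pi x_k=-\cos(\pi/p)$ for all $k$.
\end{proof}

\begin{lem}\label{LemmaCurved}
If $d\geq14$ and $t$ is interior to $\cI_d$, then the level set $g=t$ has a point at which $\nabla g\neq0$ and the Hessian of $g$ is nondegenerate on $(\nabla g)^\perp$.
\end{lem}

\begin{proof}
View $g-t$ as a Laurent polynomial with exponents in $\cO$. We first show that it is irreducible over $\C$. Its Newton polytope $\Pi$ is the convex hull of the $\zeta^k$. By Kronecker's theorem, the only points of $\cO$ in $\Pi$ are $0$ and the $\zeta^k$. Suppose that $g-t$ is a product of two factors whose supports $S_1,S_2\subset\cO\subset\C$ each have at least two elements. Newton polytopes add, so $S_1+S_2$ consists of the $\zeta^k$ and possibly $0$.

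Take distinct $a,a'\in S_1$. At most two numbers $b$ satisfy $|a+b|=|a'+b|=1$. Any other $b\in S_2$ equals $-a$ or $-a'$, and forces $|a-a'|=1$. Hence $|S_2|\leq4$, and similarly $|S_1|\leq4$. If $|S_2|=4$, then all distances in $S_1$ equal $1$, so $|S_1|\leq3$. Thus $d\leq|S_1||S_2|\leq12$, a contradiction.

If $g-t$ divides a directional derivative $\partial_vg$, comparison of Newton polytopes shows that the quotient is constant. Then all the $v_k$ are equal, so $v=0$. For $v\neq0$, the common zeros of $g-t$ and $\partial_vg$ in $V$ therefore have dimension at most $n-2$. The level set separates $V$, so it has dimension $n-1$. Consequently, at almost every point of it,
\begin{equation}\label{eq-Generic}
 \partial_vg\neq0\quad\text{for all nonzero }v\in\Lambda_0 .
\end{equation}

If the lemma fails, then the second fundamental form has constant rank less than $n-1$ on some open piece of the level set. Every point of such a piece lies on a line segment contained in it \cite{CL}. By analyticity, the level set contains the whole line. It then contains the closure of this line in $V/\Lambda_0$, which is a coset of a subtorus. This contradicts \eqref{eq-Generic}.
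\end{proof}

\begin{prop}\label{PropReal}
If $n\geq8$, then $\rho\ll h^2$. If $n=6$, then $\rho\ll_\eta h^{2-\eta}$ for every $\eta>0$.
\end{prop}

\begin{proof}
We fix two coordinates greedily, in the manner of Bambah and Chowla \cite{BC}, and apply Proposition \ref{PropQuadratic} to the others. By compactness, it suffices to approximate all $t\in\cI_d$ in a small fixed neighborhood of a given $t_0$, for large $q$.

Let $x^*$ be the point of level $t_0$ supplied by Lemma \ref{LemmaEnds} or Lemma \ref{LemmaCurved}. Choose an orthonormal basis $e_1,\ldots,e_n$ such that $e_2,\ldots,e_n$ are orthogonal to $\nabla g(x^*)$ and diagonalize the Hessian on their span. The diagonal entries $\mu_2,\ldots,\mu_n$ are nonzero. Fix a small $\delta>0$. By Lemma \ref{LemmaLattice}, there are $h_1\asymp h$ and vectors $e_i'$ with $|e_i'-e_i|\leq\delta$ and $h_1e_i'\in\Lambda$. The function
\begin{equation*}
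 f(y)=g\Big(x^*+\sum y_ie_i'\Big)
\end{equation*}
takes values of $\sigma$ on a translate of $h_1\Z^n$, which we call the grid.

Let $j=1$ or $2$, and fix $y_1,\ldots,y_j$ near $0$. By the implicit function theorem, $f$ has a unique critical point near $0$ in the remaining variables. It is uniformly nondegenerate, and the critical value $f_j(y_1,\ldots,y_j)$ is smooth. If $y_1,\ldots,y_j$ are grid coordinates, rounding this critical point gives a value of $\sigma$ within $O(h^2)$ of $f_j$.

If $t_0$ is interior, then $|f_1'|\gg1$ and $f_1(0)=t_0+O(\delta)$. If $t_0$ is an endpoint, then $f_1$ has the nondegenerate extreme value $t_0$ at $0$. In that case we may assume that $|t-t_0|$ exceeds a large multiple of $h^2$, since otherwise we round $x^*$. In both cases $f_1-t$ changes sign between two consecutive grid coordinates. One of them satisfies
\begin{equation*}
 0\leq\mu_2\big(t-f_1(y_1)\big)\ll h .
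\end{equation*}
Again we may assume that $|t-f_1(y_1)|$ exceeds a large multiple of $h^2$. The function $f_2(y_1,\cdot)$ has a critical point of value $f_1(y_1)$, and its second derivative is close to $\mu_2$. Hence $f_2-t$ changes sign between consecutive grid coordinates within $O(h^{1/2})$ of that point, where its derivative is $O(h^{1/2})$. One of them satisfies
\begin{equation*}
 0\leq\mu_3\big(t-f_2(y_1,y_2)\big)\ll h^{3/2}.
\end{equation*}

Put $r=|t-f_2(y_1,y_2)|^{1/2}$. Let $\eps=Ch^2$ with $C$ large if $n\geq8$, and let $\eps=h^{2-\eta}$ if $n=6$. We may assume that $r^2\geq\eps$. Keep $y_1,y_2$ fixed, and move from the critical point in the direction of $y_3$. We reach a point where $f=t$ and the gradient in $y_3,\ldots,y_n$ has size $\asymp r$.

Apply Proposition \ref{PropQuadratic} to the quadratic Taylor polynomial of $f-t$ at this point, with
\begin{equation*}
 m=1,\quad T=\R^{n-2},\quad P=r\B,\quad\Delta_1=r^2,\quad\kappa=n-2,\quad\Gamma=h_1\Z^{n-2}.
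\end{equation*}
Condition \eqref{eq-Dual} holds if $2K\eps^{-1/2}<1/h_1$. This follows from our choice of $\eps$; when $n=6$, we use the proposition with exponent $\eta/4$. The Taylor remainder is $O(r^3)=O(h^{9/4})$, so $|f-t|\ll\eps$ at some grid point.
\end{proof}

\begin{example}
Small values of $d$ lead to classical difficulties. If $d=4$, the values of $\sigma$ near $4$ are $4-4\pi^2k/q+O(k^2/q^2)$, where $k$ is a sum of two squares. Take $q=\omega^2+1\asymp Z^2$. The bound $\rho\ll h^{2-\eta}$ would then place a sum of two squares within $O(Z^\eta)$ of every large $Z$. The classical bound for this problem is $O(Z^{1/4})$ \cite{BC}.
\end{example}

\section{Cusps}\label{SectionCusps}

Now let $d$ be odd. We locate large holes on the boundary of $\cI_d$ near the point $d$. There the shape of $\cI_d$ is governed by the cubic form $C(x)=\sum x_k^3$. We write $C(x,y,w)=\sum x_ky_kw_k$.

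\begin{lem}\label{LemmaCubic}
The maximum of $C$ on the unit sphere of $V$ is attained exactly at the cyclic shifts of $\bc$, and these maxima are nondegenerate.
\end{lem}

\begin{proof}
On the unit sphere of $V_p$, a critical point has just two distinct coordinates. If the positive one occurs $j$ times, the critical value is $(p-2j)/\sqrt{pj(p-j)}$. Thus the maximum is $c_p=(p-2)/\sqrt{p(p-1)}$, attained exactly at the normalized projections of the coordinate vectors.

We now adjoin the prime factors of $d$ in increasing order. Let $U$ be the tensor product formed so far, let $\mu$ be the maximum on its unit sphere, and let $p\geq5$ be the next prime. Banach's theorem on symmetric forms \cite{Banach} says that $|C(u,v,w)|\leq\mu|u||v||w|$ on $U$. Let $x=(u_1,\ldots,u_p)$ be a unit maximizer in $V_p\otimes U$, so that $\sum u_i=0$, and suppose that $u_1$ is the longest component. Then
\begin{equation*}
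 c_p\mu\leq C(x)\leq\mu\sum|u_i|^3\leq\mu|u_1| .
\end{equation*}
Write $x=y+w$, where $y=(u_1,-\frac{u_1}{p-1},\ldots,-\frac{u_1}{p-1})$. We have $y\perp w$, and $t=|y|$ satisfies $t\geq(p-2)/(p-1)\geq3/4$. Moreover,
\begin{equation*}
 C(y)\leq c_p\mu t^3,\qquad C(y,y,w)=0,\qquad|C(y,w,w)|\leq\frac{c_p\mu}{p-2}\,t(1-t^2).
\end{equation*}
The Lagrange condition gives $C(x,x,y)=C(x)t^2\geq c_p\mu t^2$. Hence $t(1-t)\leq(1-t^2)/(p-2)$. If $t<1$, this says that $(p-3)t\leq1$, which is false. So $x=y$, and $x$ is a tensor product of maximizers.

In the direct sum \eqref{eq-Tensor}, a maximizer must lie in a single summand. The maximizers are therefore the normalized projections of the coordinate vectors of $\R^d$, that is, the shifts of $\bc$.

On $V_p$, the bilinear form $C(\bc,\cdot,\cdot)/C(\bc)$ has eigenvalue $1$ on $\bc$ and $-1/(p-2)$ on $\bc^\perp$. In general, its eigenvalues on $\bc^\perp$ are thus zero or nonempty products of the numbers $-1/(p-2)$ for distinct $p$. They are at most $1/3$. The second variation $3C(\bc,w,w)-\frac32C(\bc)|w|^2$ is consequently negative definite on $\bc^\perp$.
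\end{proof}

\begin{prop}\label{PropLower}
If $d$ is odd, then $\rho\gg1/\lambda$.
\end{prop}

\begin{proof}
If $g(x)$ is close to $d$, then $x$ is close to $0$ modulo $\Lambda_0$. Write $x=tv$ with $|v|=1$, and define $r\geq0$ and $C_r$ by
\begin{equation*}
 d-\Re g(x)=2\pi^2r^2,\qquad-\Im g(x)=\tfrac43\pi^3r^3\,C_r(v).
\end{equation*}
Since $\sum x_k=0$, Taylor expansion shows that $t$ and $C_r(v)$ are smooth functions of $(r,v)$ for small $r\geq0$, with $t=r+O(r^3)$ and $C_0=C$. By Lemma \ref{LemmaCubic}, for small $r$ the function $C_r$ has exactly one critical point near each shift of $\bc$. These are its global maxima, and they are nondegenerate.

Let $W$ be the group of coordinate permutations that preserve $V$ and fix the index $0$. It contains $\prod_pS_{p-1}$ acting on the summand of \eqref{eq-Tensor} that contains $\bc$, and $\prod_pS_p$ acting on each other summand. Thus its only fixed vectors are the multiples of $\bc$. Both $C_r(v)$ and $\langle x,\bc\rangle$ are $W$-invariant functions of $v$ for fixed $r$. Hence both have a critical point at $v=\bc$.

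Fix a compact interval $J$ of small positive numbers. Suppose that $\theta\in J$ and $|g(x)-g(\theta\bc)|\leq\eps$, with $\eps$ small. Then $r$ is within $O(\eps)$ of its value at $\theta\bc$, and $C_r(v)=C_r(\bc)+O(\eps)$. After a cyclic shift and a translation by $\Lambda_0$, it follows that $|v-\bc|\ll\eps^{1/2}$, and therefore
\begin{equation*}
 x=\theta\bc+u,\qquad|u|\ll\eps^{1/2},\qquad\langle u,\bc\rangle\ll\eps .
\end{equation*}
Choose a nonzero $\xi\in\Lambda^*$ with $|\xi|+|\xi_\perp|^2\ll\lambda$, and let $\eps=c/\lambda$ with $c$ small. Then $|\langle\xi,u\rangle|<1/4$. If $x\in\Lambda$, we conclude that $\theta\langle\xi,\bc\rangle$ is within $1/4$ of an integer.

On the other hand, $|\xi|\gg q^{1/n}$ and $|\xi_\perp|\ll q^{1/(n+1)}$, so $|\langle\xi,\bc\rangle|\to\infty$ with $q$. For large $q$, we can choose $\theta\in J$ with $\theta\langle\xi,\bc\rangle\equiv\frac12\pmod1$. No value of $\sigma$ is then within $\eps$ of $g(\theta\bc)$. Bounded $q$ are covered by adjusting the constant.
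\end{proof}

\section{Hypocycloids}\label{SectionHypo}

In this section $d\geq13$ is prime, so that $V$ is the hyperplane $x_0+\cdots+x_n=0$. We show that no hole is much larger than those just found. For real $t$, let $\|t\|$ be the distance to the nearest integer. We say that $x$ is \emph{$s$-spaced} if $\|x_i-x_j\|\gg s$ for all $i\neq j$, and $\|x_i-x_j\|\ll s$ for $i,j\geq1$. We write $\delta=\|x_0-x_1\|$.

\begin{lem}\label{LemmaFiber}
Let $z\in\cI_d$. Either $z=g(x)$ with $x_1=\cdots=x_n$, or there are $s\in(0,1]$, a cube $\cU\subset\R^{n-2}$ of side $\asymp s$, and a smooth map $y\mapsto x(y)$ from $\cU$ to $g^{-1}(z)$ with the following properties. Each $x(y)$ is $s$-spaced, $(x_3,\ldots,x_n)=y$, and
\begin{equation}\label{eq-Derivatives}
 \partial^\gamma x_0\ll(s/\delta)^2s^{1-|\gamma|},\qquad\partial^\gamma x_j\ll s^{1-|\gamma|}\qquad(1\leq|\gamma|\leq3).
\end{equation}
\end{lem}

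\begin{proof}
Take $x_0=-n\theta$ and $x_j=\theta+(j-\frac{n+1}2)s$ for $j\geq1$, where $0\leq s\leq1/n$. Then
\begin{equation*}
 g(x)=\frac{\sin\pi ns}{\sin\pi s}\,e(\theta)+e(-n\theta).
\end{equation*}
For $s=0$ this curve is the hypocycloid, which winds once around each interior point. For $s=1/n$ it is a circle traversed $-n$ times. Hence one of these curves passes through $z$. If $s=0$, we are done. Otherwise, permute $x_1,\ldots,x_n$ so that $x_3$ is nearest to $x_0$ modulo $1$. All distances except possibly $\|x_0-x_3\|$ are now at least $s/2$.

A vector $u$ is tangent to the fiber if $\sum u_jf(x_j)=0$ for every trigonometric polynomial $f$ of degree at most $1$. By Lagrange interpolation, the fiber is locally a graph over $(x_3,\ldots,x_n)$, and
\begin{equation}\label{eq-Lagrange}
 \frac{\partial x_i}{\partial x_j}=-\prod_{i'\in\{0,1,2\}\setminus\{i\}}\frac{\sin\pi(x_j-x_{i'})}{\sin\pi(x_i-x_{i'})}\qquad(i\leq2<j).
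\end{equation}
This gives \eqref{eq-Derivatives} for $|\gamma|=1$ as long as $x$ moves by at most a small multiple of $s$. The graph therefore extends over a cube of side $cs$, for a small constant $c$.

If $\|x_0-x_3\|\leq s/8$ initially, then \eqref{eq-Lagrange} shows that $\partial(x_3-x_0)/\partial x_3\geq1$ on this cube. In every case, then, there is a subcube of comparable size on which $x$ is $s$-spaced. There each sine in \eqref{eq-Lagrange} has modulus $\gg s$, and differentiation gives the remaining bounds.
\end{proof}

At an $s$-spaced point $x$, define
\begin{equation*}
 v_j=(X_j,Y_j)=\Big(\frac{\sin2\pi(x_j-x_1)}s,\ \frac{1-\cos2\pi(x_j-x_1)}{s^2}\Big).
\end{equation*}
These points lie on the conic $X^2+s^2Y^2=2Y$, at mutual distances $\gg1$. The points $v_1,\ldots,v_n$ are bounded, while $X_0\ll\delta/s$ and $Y_0\asymp(\delta/s)^2$. A triangle inscribed in the unit circle has area one quarter of the product of its sides. Hence
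\begin{equation}\label{eq-Triangle}
 \text{the triangle }v_1v_2v_3\text{ has area}\asymp1 .
\end{equation}
For $u\in V$ we have $e(-x_1)(g(x+u)-g(x))=G_2(u)+iG_1(u)+O(|u|^3)$, where
\begin{align*}
 G_1(u)&=-2\pi s^2\sum Y_ju_j-2\pi^2s\sum X_ju_j^2,\\
 G_2(u)&=-2\pi s\sum X_ju_j-2\pi^2\sum(1-s^2Y_j)u_j^2 .
\end{align*}
Let $l_i$ and $H_i$ be the gradients at $0$ and the Hessians of these polynomials. Note that $l_i$ and $H_i$ are bounded. The tangent space to the fiber is
\begin{equation*}
 T_x=\Big\{u\in\R^d:\sum u_jF(v_j)=0\text{ for every affine function }F\Big\},
\end{equation*}
which has dimension $n-2$.

\begin{lem}\label{LemmaRank}
For $a\in\R^2$, the form $a_1H_1/s+a_2H_2$, restricted to $T_x$, has at least $n-3$ eigenvalues of absolute value $\gg|a|$.
\end{lem}

\begin{proof}
Up to a constant factor, the form is $\sum f(v_j)u_j^2$, where $f=a_1X+a_2(1-s^2Y)$. Suppose that two eigenvalues tend to zero along a sequence with $|a|=1$. Pass to a subsequence along which $a$, $s$, $v_1,\ldots,v_n$, and $T_x$ converge, and along which $v_0$ either converges or tends to infinity.

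Suppose first that $v_0$ converges. In the limit we have $d$ distinct points on an ellipse or a parabola, and a nonzero affine function $f$. If $u$ is in the radical of the form, then $f(v_j)u_j=F(v_j)$ for some affine $F$. The map $u\mapsto F$ is injective, because $f$ vanishes at no more than two of the $v_j$. Also $\sum F(v_j)=\sum f(v_j)u_j=0$, so $F$ vanishes at the centroid of the $v_j$.

Two independent vectors $u,u'$ of the radical thus give a basis $F,F'$ of the affine functions that vanish at the centroid. The centroid is not on the conic, so $f(v_j)\neq0$ for all $j$. For the same reason, the equation of the conic can be written as $1=FG+F'G'$, with $G,G'$ affine. Divide by $f$ and sum over the $v_j$ to obtain $\sum1/f(v_j)=0$. Now write $f=c_0+c_1F+c_2F'$. Dividing by $f$ and summing again gives $d=0$, which is absurd.

Suppose next that $v_0\to\infty$, so that $s\to0$. Unit vectors of $T_x$ satisfy $u_0\ll1/Y_0$, whence $u_0\to0$ and $X_0u_0\to0$. By dimension, the limit of $T_x$ is the space
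\begin{equation*}
 u_0=0,\qquad\sum_{j\geq1}u_j=\sum_{j\geq1}X_ju_j=0 .
\end{equation*}
The limiting form is $\sum_{j\geq1}(a_1X_j+a_2)u_j^2$, and the $X_j$ are distinct. As before, its radical injects into the space of affine functions of $X$ that vanish at the mean of the $X_j$. That space has dimension one, a contradiction.
\end{proof}

It remains to find a point of the fiber at which \eqref{eq-Dual} holds. We do this by averaging over the fiber, an idea familiar from the study of rational points near manifolds \cite{Beresnevich}.

\begin{prop}\label{PropUpper}
If $d\geq13$ is prime, then $\rho\ll1/\lambda$.
\end{prop}

\begin{proof}
Let $K_1$ be a large constant, and put
\begin{equation*}
 \eps=C_0/\lambda,\qquad Q=\eps^{-1/2},\qquad E=\eps^{-1/(2n)},\qquad N=EQ .
\end{equation*}
By Lemma \ref{LemmaLattice}, if $C_0$ is large in terms of $K_1$, every nonzero $\xi\in\Lambda^*$ satisfies
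\begin{gather}
 |\xi|\geq N,\label{eq-Long}\\
 |\xi|\leq K_1/\eps\quad\Longrightarrow\quad|\xi_\perp|>K_1Q .\label{eq-Tube}
\end{gather}
The implied constants below do not depend on $K_1$ or $C_0$. We may assume that $q$ is large, so that $\eps$ is small. Let $z\in\cI_d$, and take $s$ and $x$ from Lemma \ref{LemmaFiber}, with $s=0$ in its first alternative. We seek $u\in\Lambda-x$ with $g(x+u)-z\ll\eps$.

\smallskip
\emph{Case 1: $s\leq\eps^{1/2}$.}
By \eqref{eq-Tube} and (G2), some $u\in\Lambda-x$ has $|u|\leq\eps^{1/2}$ and $|u_0|\leq\eps$. Then $g(x+u)-z\ll|u_0|+s|u|+|u|^2\ll\eps$.

\smallskip
\emph{Case 2: $\eps^{1/2}<s\leq\eps^{1/3}$.}
Apply Proposition \ref{PropQuadratic} to $G_2$ alone, with
\begin{equation*}
 r=s,\qquad\Delta=s^2,\qquad T=\bc^\perp,\qquad P=\{u\in V:|u|\leq s,\ |u_0|\leq\eps\}.
\end{equation*}
Condition (i) is clear, and (ii) follows from \eqref{eq-Triangle}. The form $H_2$ is uniformly definite on $T$, so (iii) holds with $\kappa=n-1$. Condition \eqref{eq-Dual} follows from \eqref{eq-Tube}. On $P$, both $G_1$ and the Taylor remainder are $O(\eps+s^3)=O(\eps)$.

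\smallskip
\emph{Case 3: $s>\eps^{1/3}$.}
At the point $x=x(y)$, we use both polynomials, with
\begin{gather*}
 r=\eps^{1/3},\qquad\Delta_1=sr^2,\qquad\Delta_2=r^2,\qquad T=T_x,\\
 P=\{u\in V:|u|\leq r,\ |\langle l_i,u\rangle|\leq\Delta_i\text{ for }i=1,2\}.
\end{gather*}
On $P$ we have $X_0u_0\ll Y_0|u_0|\ll r$, which gives (i). By \eqref{eq-Triangle}, any values of $\langle l_i,u\rangle$ bounded by $\Delta_i$ are attained by a vector of length $O(r^2/s)=O(r)$ supported on the indices $1,2,3$. This gives (ii). Lemma \ref{LemmaRank} gives (iii), with $\kappa=n-3\geq9$. The Taylor remainder is $O(\eps)$. Thus we need only find $y\in\cU$ for which $\Lambda$ satisfies \eqref{eq-Dual}.

Call a nonzero $\xi\in\Lambda^*$ \emph{bad at $y$} if it lies in $K(P^\circ+Q\B)$. In that case
\begin{equation}\label{eq-Bad}
 \xi=\alpha_1l_1+\alpha_2l_2+\xi',\qquad\alpha_i\ll1/\Delta_i,\qquad|\xi'|\ll Q .
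\end{equation}
Hence $|\xi|\leq A$, for a fixed $A\asymp1/(sr^2)$. Since $sr^2\geq\eps$, we may assume that $2A\leq K_1/\eps$, and so $|\xi_\perp|>K_1Q$. The length of $\xi_\perp$ is the distance from $(\xi_1,\ldots,\xi_n)$ to the constant vectors. By \eqref{eq-Triangle},
\begin{equation*}
 |\xi_\perp|\asymp s^2|\alpha_1|+s|\alpha_2|\ll s/r^2 .
\end{equation*}
We sort the bad vectors into $O(\log E)$ ranges $B<|\xi_\perp|\leq2B$, where $B=2^iK_1Q$ and $i\geq0$. In each range, $B\ll A$ and
\begin{equation}\label{eq-AB}
 AB\ll r^{-4}=N^2E^{2n/3-2}.
\end{equation}

Fix a range, and let $\xi$ be bad at $y^*$. Put $F(y)=\langle\xi,x(y)\rangle$. Wherever $\xi$ is bad, we have $\nabla F\ll Q$. After adding a constant vector, $\alpha_1l_1+\alpha_2l_2$ has zeroth coordinate $O((\delta/s)^2B)$ and all other coordinates $O(B)$. The order of magnitude of $\delta$ is constant on $\cU$. By \eqref{eq-Derivatives}, it follows that
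\begin{equation*}
 \nabla^2F\ll B/s,\qquad\nabla^3F\ll B/s^2\qquad\text{on }\cU .
\end{equation*}
The derivative $D=x'(y^*)$ maps onto $T_x$ and satisfies $|Dv|\asymp|v|$. Differentiating $g(x(y))=z$ twice gives
\begin{equation*}
 \nabla^2F(y^*)=-D^{\mathsf T}(\alpha_1H_1+\alpha_2H_2)D+O(Q/s).
\end{equation*}
By Lemma \ref{LemmaRank}, this matrix has $n-3$ eigenvalues of absolute value $\gg B/s$.

Let $Z=\min(B,N)$. Divide $\cU$ into equal subcubes whose side is a sufficiently small constant multiple of $sZ/B$. On the subcube containing $y^*$, the map $\nabla F$ expands distances by a factor $\gg B/s$ in all directions of a fixed subspace of dimension $n-3$. By Fubini's theorem,
\begin{equation}\label{eq-Proportion}
 \xi\text{ is bad on a proportion }O\big((Q/Z)^{n-3}\big)\text{ of this subcube.}
\end{equation}
Also $\nabla F\ll Z$ at the center of the subcube. Thus $\xi$ is within $O(Z)$ of the plane $V\cap T_x^\perp$ belonging to the center.

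Suppose that $B\geq N$. This plane contains a unit vector orthogonal to $\bc$. All vectors of the range that are bad somewhere in a given subcube therefore lie in one box, with sides $O(A),O(B),O(N),\ldots,O(N)$. By \eqref{eq-Long}, there are $O(AB/N^2)$ of them. By \eqref{eq-AB} and \eqref{eq-Proportion}, the range excludes a proportion $O(E^{1-n/3})$ of $\cU$.

Suppose that $B<N$. Each vector then excludes a proportion $O((Q/B)^{n-3})$ of $\cU$. Let
\begin{equation*}
 \Xi=\{\xi\in\Lambda^*:|\xi|\leq A,\ |\xi_\perp|\leq2B\},
\end{equation*}
and let $j$ be the dimension of its span. By \eqref{eq-Tube}, distinct elements of $\Xi$ have projections $\xi_\perp$ more than $Q$ apart. Hence $|\Xi|\ll(B/Q)^j$. If $j\leq n-4$, the excluded proportion is $O(Q/B)$.

If $j\geq n-3$, we apply (G3) in the span of $\Xi$. The convex body has volume $O(AB^{j-1})$ there, and the lattice has covolume $\gg N^j$ by \eqref{eq-Long}. Thus
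\begin{equation*}
 |\Xi|\ll\frac{AB^{j-1}}{N^j}\leq\frac{AB}{N^2}\Big(\frac BN\Big)^{n-5}.
\end{equation*}
The excluded proportion is $\ll E^{2n/3-2}E^{5-n}=E^{3-n/3}$.

Since $n\geq12$, all the ranges together exclude a proportion $O(K_1^{-1}+E^{-1}\log E)$ of $\cU$. This is less than $1$ when $K_1$ and $q$ are large.
\end{proof}

\section{Asymptotic behavior}\label{SectionAsymptotic}

We can now collect our results. A statement holds for \emph{almost all primes} if, for each large $Z$, it holds for every admissible pair with $q$ a prime in $(Z,2Z]$, apart from $O(Z/\log^2Z)$ values of $q$.

\begin{thm}\label{TheoremMain}
Let $d\geq3$ and $n=\phi(d)$, and let $(q,\omega)$ be admissible.
\begin{enumerate}
\item[(i)] If $d$ is even and $n\geq8$, then $\rho\asymp q^{-2/n}$. If $d=14$ or $18$, then $q^{-2/n}\ll\rho\ll_\eta q^{-2/n+\eta}$ for every $\eta>0$.
\item[(ii)] If $d$ is odd, then
\begin{equation*}
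 q^{-2/(n+1)}\ll1/\lambda\ll\rho\ll q^{-1/n}.
\end{equation*}
Moreover, $\rho\asymp q^{-1/n}$ when $q=\Phi_d(\omega)$, and $\rho\ll(q^{-1}\log^2q)^{2/(n+4)}$ for almost all primes.
\item[(iii)] If $d\geq13$ is prime, then $\rho\asymp1/\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds in (i) are Proposition \ref{PropReal}. For the lower bound, observe that $d-g(x)\gg\operatorname{dist}(x,\Lambda_0)^2$. By Lemma \ref{LemmaLattice}, $\sigma$ therefore takes no value in an interval $(d-ch^2,d)$. Part (iii) follows from Propositions \ref{PropLower} and \ref{PropUpper}.

The displayed bounds in (ii) follow from Lemma \ref{LemmaLattice} and Proposition \ref{PropLower}, since $g$ is Lipschitz. If $q=\Phi_d(\omega)$, the vector $a=(\omega,-1,0,\ldots,0)$ shows that $\lambda\leq|\omega|+1\ll q^{1/n}$.

For the last claim in (ii), choose a semialgebraic section $z\mapsto x(z)$ of the map $g:V/\Lambda_0\cong\T^n\to\cI_d$. The set
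\begin{equation*}
 \mathcal C=\{\nabla\Re(\alpha g)(x(z)):z\in\cI_d,\ \alpha\in\C,\ |\alpha|\leq1\}
\end{equation*}
is bounded and semialgebraic, of dimension at most $4$. It is therefore covered by $O(\eps^{-2})$ balls of radius $\eps^{1/2}$ \cite[Ch.~5]{YC}. We have $g(x(z)+u)-z\ll\eps$ on the convex body
\begin{equation*}
 |u|\leq\eps^{1/2},\qquad|g'(x(z))u|\leq\eps .
\end{equation*}
By (G2), it follows that $\rho\ll\eps$ unless $\fq$ has a nonzero element in $O(1)(\eps^{-1}\mathcal C+\eps^{-1/2}\B)$. This set does not depend on $q$, and it contains $O(\eps^{-(n+4)/2})$ elements of $\cO$. Take $\eps=(Z^{-1}\log^2Z)^{2/(n+4)}$. Each nonzero element then has norm $Z^{O(1)}$, and this norm has $O(1)$ prime factors exceeding $Z$. The claim follows.
\end{proof}

\begin{example}
For $d=30$, the periods fill out the interval $[-15,30]$, and the largest gap between consecutive values has order exactly $q^{-1/4}$. For $d=13$, the largest hole in the hypocycloid has radius $\asymp q^{-1/12}$ when $q=1+\omega+\cdots+\omega^{12}$. By Theorem \ref{TheoremHypo}, it has radius $q^{-2/13+o(1)}$ for almost all primes $q$.
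\end{example}

\begin{proof}[Pf.~of Thm.~\ref{TheoremHypo}]
Since $n+1=d$, only the final assertion goes beyond Theorem \ref{TheoremMain}. Put $L=(Z/\log^2Z)^{2/d}$. There are $O(L^{d/2})$ nonzero vectors $a\in\Z^n$ with $|a_0|+a_1^2+\cdots+a_{n-1}^2\leq L$. If $\lambda\leq L$, then $q$ divides the norm of $\sum a_j\zeta^j$ for one of them. Each such norm is nonzero and has $O(1)$ prime factors exceeding $Z$. Hence $\lambda>L$ for all but $O(Z/\log^2Z)$ primes $q\in(Z,2Z]$, and for these primes $\rho\ll1/L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.P. Bambah and S. Chowla, \emph{On numbers which can be expressed as a sum of two squares}, Proc. Nat. Inst. Sci. India \textbf{13} (1947), 101--103.

\bibitem{Banach} S. Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7} (1938), 36--44.

\bibitem{BG} V. Bentkus and F. G\"otze, \emph{Lattice point problems and distribution of values of quadratic forms}, Ann. of Math. (2) \textbf{150} (1999), 977--1027.

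\bibitem{Beresnevich} V. Beresnevich, \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. (2) \textbf{175} (2012), 187--235.

\bibitem{BGHM} P. Buterus, F. G\"otze, T. Hille, and G. Margulis, \emph{Distribution of values of quadratic forms at integral points}, Invent. Math. \textbf{227} (2022), 857--961.

\bibitem{Cassels} J.W.S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

\bibitem{CL} S.S. Chern and R.K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. \textbf{79} (1957), 306--318.

\bibitem{DI} P. Diaconis and I.M. Isaacs, \emph{Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2359--2392.

\bibitem{DGL} W. Duke, S.R. Garcia, and B. Lutz, \emph{The graphic nature of Gaussian periods}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1849--1863.

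\bibitem{EMM} A. Eskin, G. Margulis, and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998), 93--141.

\bibitem{GHL} S.R. Garcia, T. Hyde, and B. Lutz, \emph{Gauss's hidden menagerie: from cyclotomy to supercharacters}, Notices Amer. Math. Soc. \textbf{62} (2015), 878--888.

\bibitem{KY} W. Kim and K. Yeon, \emph{On systems of quadratic forms in many variables}, arXiv:2611.40098.

\bibitem{KU1} E. Kowalski and T. Untrau, \emph{Ultra-short sums of trace functions}, arXiv:2302.13670.

\bibitem{KU2} E. Kowalski and T. Untrau, \emph{Wasserstein metrics and quantitative equidistribution of exponential sums over finite fields}, arXiv:2505.22059.

\bibitem{Muller} W. M\"uller, \emph{Systems of quadratic diophantine inequalities}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 217--236.

\bibitem{Platt} S. Platt, \emph{Visual aspects of Gaussian periods and analogues}, arXiv:2308.05220.

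\bibitem{Untrau} T. Untrau, \emph{Equidistribution of exponential sums indexed by a subgroup of fixed cardinality}, arXiv:2112.05441.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
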